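# A telescoping proof of the Cortez–Gambaudo–Maass criterion for rotation factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cortez, Gambaudo and Maass relate the rotation factors of a minimal $\mathbb Z^d$-action on the Cantor set to the convergence of a series $\sum\ell_n$ built from first return vectors. We give a self-contained proof of their theorem in less than a page. If $\delta_n$ is the oscillation of the character on the $n$-th set of return times, then $\ell_n\le\delta_n-\delta_{n+2}$ for large $n$, and this bound telescopes. The converse direction of the original proof uses a property of the data that does not follow from the definitions. We need only a weaker form of that property, and we show that the converse is false if it is dropped.

## 1. The theorem

Let $(T^p)_{p\in\mathbb Z^d}$ be a free minimal action on the Cantor set $X$. Fix $x\in X$ and clopen sets $X=C_0\supseteq C_1\supseteq\cdots$ with $\bigcap_n C_n=\{x\}$. The sets of return times and of return vectors are
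$$R_n=\{p\in\mathbb Z^d: T^px\in C_n\},\qquad D_n=R_n-R_n .$$
Both decrease with $n$ and contain $0$. As in [CGM], *combinatorial data* consist of $x$, the sets $C_n$, and the following objects for each $n$:

* a finite set $F_n=-F_n\subseteq D_n$ of *first return vectors*, such that every vector of $D_n$ is a sum of vectors of $F_n$;
* a partition of $R_n$ into finite *patches* $P_n(m)$, $m\in R_{n+1}$, with $P_n(m)\cap R_{n+1}=\{m\}$, and a number $L_n$ such that the difference of any two points of a patch is a sum of at most $L_n$ vectors of $F_n$.

The data are *adapted* if $L=\sup_n L_n<\infty$. The action is *linearly recurrent* if it has adapted data. The data are *well distributed* if, for all $n$,

* **(W1)** $F_n\subseteq P_n(m)-P_n(m)$ for all $m\in R_{n+1}$;
* **(W2)** $P_n(m)=m+P_n(0)$ for all $m\in R_{n+2}$.

In [CGM], (W2) is worded "identical up to translation". The translation is the one matching the base points, as in Step 2 of the proof there.

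The *ancestors* $\pi_jp\in R_j$ of $p\in\mathbb Z^d$ are defined by $\pi_0p=p$ and $\pi_jp\in P_j(\pi_{j+1}p)$. If $p\in R_n$, then $\pi_np=p$. Corollary 2.5 of [CGM] states without proof that every point has $0$ as an ancestor, and part (ii) of their theorem is derived from this. We use only the following weaker property.

* **(C)** For every $n$, each vector of $D_n$ is the difference of two points of $R_n$ that have a common ancestor.

Fix $\theta\in\mathbb R^d$ and $k\in\{1,d\}$. Let $\chi:\mathbb Z^d\to\mathbb T^k$ be the homomorphism
$$\chi(p)=\langle p,\theta\rangle\quad(k=1),\qquad \chi(p)=(p_1\theta_1,\dots,p_d\theta_d)\quad(k=d),$$
and let $\mathbb O$ be the closure of its image. We say that $X$ *is an extension of the rotation* $\chi$ if there is a continuous surjection $h:X\to\mathbb O$ with $h(T^py)=h(y)+\chi(p)$ for all $p$ and $y$. Write $\|\cdot\|$ for the Euclidean distance to $0$ in a torus, and put
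$$\ell_n=\max_{v\in F_n}\|\chi(v)\|,\qquad \delta_n=\sup_{v\in D_n}\|\chi(v)\| .$$

**Theorem** ([CGM, Theorem 3.1], with (C) made explicit).

**(i)** *If the data are well distributed and $X$ is an extension of the rotation $\chi$, then $\sum_n\ell_n<\infty$.*

**(ii)** *If the data are adapted and satisfy (C), and $\sum_n\ell_n<\infty$, then $X$ is an extension of the rotation $\chi$.*

Part (i) is exactly the original statement. Part (ii) differs from the printed statement by the mention of (C). It covers every case to which the original argument applies, and **without (C) it is false**, even for patches cut out by Voronoi cells. Section 4 proves this. That section is not needed for the proof of the Theorem.

## 2. Earlier proofs, and what is new

For linearly recurrent $\mathbb Z$-actions, sufficiency of the series condition is due to Cortez, Durand, Host and Maass [CDHM], and necessity to Bressaud, Durand and Maass [BDM]. The $\mathbb Z^d$ theorem is from [CGM]. Related criteria were later proved for fusion tilings by Frank and Sadun [FS, Theorem 4.1], for all minimal Cantor $\mathbb Z$-systems by Durand, Frank and Maass [DFM, Theorem 2], and for $S$-adic subshifts by Berthé, Cecchi Bernales and Espinoza [BCE].

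Necessity is the harder direction. Its proofs in [BDM], [CGM] and [DFM] share one plan:

1. Choose an extremal vector at each level.
2. Sort the levels by the sign or orthant of the phase of that vector, and by residue modulo $2$ or $3$.
3. For each class, construct two points whose displacement realizes the sum of the chosen vectors.
4. Lift the resulting long sum of phases from the torus to Euclidean space, and bound it by continuity.

The new ingredient here is the inequality $\ell_n\le\delta_n-\delta_{n+2}$, which replaces this plan. It involves two vectors and a single value of $n$. It needs no sorting of levels, no recursive construction and no lifting of long sums. To my knowledge this argument has not appeared before. It also gives a quantitative form of the theorem: under the hypotheses of both parts, for all large $n$,
$$\frac1{2k}\sum_{j\ge n}\ell_j\;\le\;\delta_n\;\le\;2L\sum_{j\ge n}\ell_j .$$

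The other ingredients are known, and we prove them in full. The Lemma below is standard; compare [BDM, Proposition 12] and [KS, Corollary 8.4]. Inclusion (1) isolates one step of the construction in [CGM]. The proof of (ii) is the level-by-level expansion of [CDHM] and [CGM], in shortened form.

## 3. The proof

**Lemma.** *$X$ is an extension of the rotation $\chi$ if and only if $\delta_n\to0$.*

*Proof.* If $h$ is a factor map, then $\chi(p-q)=h(T^px)-h(T^qx)$, so $\delta_n\le\operatorname{diam}h(C_n)$. This tends to $0$, because the compact sets $C_n$ decrease to $\{x\}$.

Conversely, suppose $\delta_n\to0$. Define $h(T^px)=\chi(p)$ on the orbit of $x$, which is free and dense. Given $y\in X$ and $n$, minimality provides $t$ with $T^ty\in C_n$. If $T^px$ and $T^qx$ lie in the neighbourhood $T^{-t}C_n$ of $y$, then $p+t,q+t\in R_n$, so $\|\chi(p)-\chi(q)\|\le\delta_n$. Thus $h$ has oscillation zero at every $y\in X$, and so extends to a continuous map $X\to\mathbb O$. The extension is equivariant by density and onto by compactness. ∎

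**Proof of (i).** By the Lemma, $\delta_n\to0$. The same then holds for each coordinate of $\chi$, and $\ell_n$ is at most the sum of the corresponding numbers for the $k$ coordinates. So we may assume that $\chi$ takes values in $\mathbb T^1$.

Let $p,q\in R_{n+2}$ and $v\in F_n$. By (W1), $v=a-b$ with $a,b\in P_n(0)$. By (W2), $p+a$ and $q+b$ lie in $R_n$. Their difference is $p-q+v$, so
$$D_{n+2}+F_n\subseteq D_n.\tag{1}$$

Let $n$ be large enough that $\delta_n\le\frac14$, and take $u\in D_{n+2}$ and $v\in F_n$. Both lie in $D_n$, so $\chi(u)$ and $\chi(v)$ have representatives in $[-\frac14,\frac14]$. Replacing $v$ by $-v$ if necessary, we may assume that these have the same sign. Then, by (1),
$$\|\chi(u)\|+\|\chi(v)\|=\|\chi(u+v)\|\le\delta_n .$$
Taking suprema over $u$ and $v$ gives
$$\ell_n\le\delta_n-\delta_{n+2}.$$
Hence $\sum_{j\ge n}\ell_j\le\delta_n+\delta_{n+1}\le 2\delta_n$. ∎

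**Proof of (ii).** Let $v\in D_n$. By (C), $v=p-q$ with $p,q\in R_n$ and $\pi_mp=\pi_mq$ for some $m\ge n$. Therefore
$$v=\sum_{j=n}^{m-1}\big[(\pi_jp-\pi_{j+1}p)-(\pi_jq-\pi_{j+1}q)\big].\tag{2}$$
Each parenthesis is a difference of two points of one patch of level $j$, hence a sum of at most $L$ vectors of $F_j$. So $\delta_n\le2L\sum_{j\ge n}\ell_j\to0$, and the Lemma applies. ∎

This completes the proof of the Theorem.

## 4. The role of condition (C)

The patches are *Voronoi* if each point of $R_n$ belongs to the patch of a nearest point of $R_{n+1}$, with ties broken arbitrarily. This is how [CGM] constructs them. Two points of $R_n$ are *neighbours* if their closed Voronoi cells in $\mathbb R^d$ meet.

Corollary 2.5 of [CGM] already fails for the dyadic odometer. Take $R_n=2^n\mathbb Z$, $F_n=\{\pm2^n\}$ and the Voronoi patches $P_n(m)=\{m,m+2^n\}$. Then $\pi_n(-1)=-2^n$ is never $0$. Condition (C) does hold here, by part (b) of the Proposition below.

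### 4.1 The condition cannot be dropped

**Example 1.** Take the dyadic odometer with $R_n=2^n\mathbb Z$, and let $\theta$ be irrational. Choose coprime integers $s_n,t_n$, with $s_n$ odd, such that $\|2^ns_n\theta\|$ and $\|2^nt_n\theta\|$ are at most $2^{-n}$. Two large consecutive continued fraction denominators of $2^n\theta$, in a suitable order, will do. Put
$$F_n=\{\pm2^ns_n,\pm2^nt_n\},\qquad P_n(m)=\{m,\,m+2^ns_n\}.$$
These data are adapted with $L=1$, and $\ell_n\le2^{-n}$. But $2^n\theta\mathbb Z$ is dense in the circle, so $\delta_n=\frac12$ for all $n$. By the Lemma, the conclusion of (ii) fails.

**Example 2 (Voronoi patches).** Let $\alpha$ be the golden ratio. Since its partial quotients are bounded, there are constants $c,K>0$ with the following classical properties:

* $\|q\alpha\|\ge c/|q|$ for every integer $q\neq0$;
* for every arc $I$ of length $\varepsilon$, every integer is within $K/\varepsilon$ of an integer $q$ with $q\alpha\in I$.

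Fix $d$ with $c\sqrt d>16K$, and let $\theta=(\alpha,0,\dots,0)$. Then $\|\chi(p)\|=\|p_1\alpha\|$ for both values of $k$.

*The system.* Let $Y$ be the Denjoy Cantor set obtained from the circle by doubling every point of $E=\frac14+\frac12\mathbb Z+\alpha\mathbb Z$. Arcs with endpoints in $E$ define clopen subsets of $Y$, and the points $q\alpha$ are not doubled. Rotation by $\alpha$ lifts to a minimal homeomorphism of $Y$, so $\mathbb Z^d$ acts minimally on $Y^d$, coordinate by coordinate.

Adding $\frac12$ to all coordinates is an involution of $Y^d$ that has no fixed point and commutes with the action. Let $X$ be the quotient, and let $x$ be the class of $0$. Then $X$ is a Cantor set and the action on it is minimal. It is free because $\alpha$ is irrational.

*The return times.* For $j\ge0$ put $\varepsilon_j=2^{-j-3}$. Choose an arc $U_j$ with endpoints in $E$ such that $[-\varepsilon_{j+1},\varepsilon_{j+1}]\subseteq U_j\subseteq[-\varepsilon_j,\varepsilon_j]$. Define the disjoint sets
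$$A_j=\{q\in\mathbb Z:q\alpha\in U_j\},\qquad B_j=\{q\in\mathbb Z:q\alpha\in U_j+\tfrac12\}.$$
For $n=1+jd+i$ with $0\le i<d$, let $C_n$ be the image of $U_{j+1}^{\,i}\times U_j^{\,d-i}$ in $X$. These clopen sets decrease to $\{x\}$, and
$$R_n=(A_{j+1}^{\,i}\times A_j^{\,d-i})\ \sqcup\ (B_{j+1}^{\,i}\times B_j^{\,d-i}).$$
Call the two parts type $A$ and type $B$.

*The patches.* Passing from $R_n$ to $R_{n+1}$ restricts only one coordinate, to an arc of length at least $\varepsilon_j/2$. So every point of $R_n$ is within $2K/\varepsilon_j$ of a point of $R_{n+1}$ of the same type.

If $a\in A_j$ and $b\in B_j$, then $\|2(a-b)\alpha\|\le4\varepsilon_j$, so $|a-b|\ge c/(8\varepsilon_j)$. Points of $R_n$ of different types are therefore at distance at least $c\sqrt d/(8\varepsilon_j)>2K/\varepsilon_j$. Hence each Voronoi patch contains points of one type only.

*The first return vectors.* Choose coprime $s,t\in A_{j+1}$, for instance two large consecutive Fibonacci numbers. Let $F_n$ consist of all differences of two points in a common patch, together with the vectors $\pm se$ and $\pm te$, where $e$ runs over the standard basis. This is a finite symmetric subset of $D_n$ that generates $\mathbb Z^d$. For $n=0$, use Voronoi patches and the same definition with $s=t=1$.

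These data are adapted with $L=1$. For $n=1+jd+i$ we have $\ell_n\le2\varepsilon_j$, so $\sum\ell_n<\infty$. However, each $R_n$ contains $0$ and a point of type $B$, so $\delta_n\ge\frac38$. By the Lemma, $X$ is not an extension of the rotation $\chi$.

### 4.2 Cases where the condition need not be checked

Let $r_n=\min\{|p|:p\in R_n\setminus\{0\}\}$. Freeness gives $\bigcap_n R_n=\{0\}$, so $r_n\to\infty$.

**Proposition.** *Part (ii) holds without assuming (C) in each of the following cases.*

*(a) The patches are Voronoi and $r_n/2^n$ is unbounded.*

*(b) The patches are Voronoi and $d=1$.*

*(c) Each $F_n$ contains all differences of neighbours in $R_n$. Moreover, there are numbers $\rho_n>0$ and a constant $M$ such that distinct points of $R_n$ are at least $\rho_n$ apart, and every point of $\mathbb R^d$ is within $M\rho_n$ of $R_{n+1}$.*

*Proof.* (a) Since $0\in R_{j+1}$, we have $|\pi_{j+1}p-\pi_jp|\le|\pi_jp|$. Hence $|\pi_jp|\le2^j|p|$, which is less than $r_j$ for some $j$. For that $j$ we have $\pi_jp=0$, so (C) holds.

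(b) Nearest-point maps on the line are nondecreasing, so $\pi_m$ is nondecreasing and its fibres are intervals. If $b$ is the least positive point of $R_m$, then the fibres of $0$ and $b$ cover $\{0,\dots,b\}$. Since $b\ge r_m\to\infty$, there are arbitrarily long intervals whose points have a common ancestor.

For $v\in D_n$, the open set $C_n\cap T^{-v}C_n$ is nonempty, so by minimality the orbit of $x$ visits it with bounded gaps. Every long enough interval therefore contains a pair $q,q+v\in R_n$. This gives (C).

(c) Redefine $\pi_jp$ to be a point of $R_j$ nearest to $p$. Then $\pi_np=p$ for $p\in R_n$, and $\pi_jp=0$ for large $j$. So (2) holds for all $p,q\in R_n$, with $m$ large.

The segment from $\pi_jp$ to $\pi_{j+1}p$ has length at most $2M\rho_j$. The Voronoi cells of $R_j$ that meet it have their centres within $3M\rho_j$ of $\pi_jp$. Comparing volumes, there are at most $(6M+1)^d$ such cells. They are closed and cover the segment, so a chain of neighbours among their centres joins its endpoints. Thus $\pi_jp-\pi_{j+1}p$ is a sum of at most $(6M+1)^d$ vectors of $F_j$. The proof of (ii) now applies with this number in place of $L$. ∎

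The sets $F_n$ in Examples 1 and 2 are allowed by the definition in [CGM], but they are not the sets of differences of neighbours. One could narrow the definitions by requiring both Voronoi patches and that particular choice of $F_n$. I do not know whether (C) can then be omitted beyond cases (a)–(c). The argument of [CGM] does not decide this either, since the dyadic data that violate its Corollary 2.5 are of this kind.
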